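\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,xcolor}
\usepackage[colorlinks,linkcolor=teal,citecolor=teal]{hyperref}
\usepackage{thmtools}
\usepackage[nameinlink]{cleveref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\eps}{\varepsilon}
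\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Trig}{Trig}

\begin{document}

\title{Hochschild cohomology ring of nilCoxeter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the nilCoxeter algebra of a finite Coxeter group. Benson asked for the Hochschild cohomology ring of $N$, and whether the Ext ring of $N$ is a finite module over it. We decompose $\HH^*(N)$, over any commutative ring, into cohomology groups of finite quotients of explicit hyperplane arrangement complements, and we give a formula for the cup product. Over a field, we identify $\HH^*(N)$ modulo nilpotents with the graded centre of the Ext ring, and we answer the finiteness question affirmatively.
\end{abstract}

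\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nilCoxeter algebra $N$ of a finite Coxeter group $W$ has a basis $\{T_w\}_{w\in W}$ over a commutative ring $\kk$, where $T_uT_v=T_{uv}$ if the lengths add and $T_uT_v=0$ otherwise. It is the algebra of divided difference operators of Schubert calculus \cite{FS}, and the associated graded algebra of every Iwahori--Hecke algebra of $W$. Since $N$ does not come with a coproduct, support varieties for its modules are defined through the Hochschild cohomology ring $\HH^*(N)$ \cite{SS}. That theory requires a finite generation hypothesis \cite{EHSST}.

Benson \cite{Benson} found a presentation of the ring $\E=\Ext_N^*(\kk,\kk)$ for symmetric groups and described its analogue in the other types. In the introduction of that paper he posed the problem of computing the ring $\HH^*(N)$, which he expected to be difficult, and asked whether $\E$ is at least a finite module over the image of $\HH^*(N)$. The earlier computations known to us are confined to degree zero or to small rank. Brichard \cite{Brichard} determined the centre of $N$ in type $A$. For even dihedral groups, $N$ is one of the local algebras of dihedral type treated by Generalov \cite{Generalov}.

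The ring $\E$ is the ring of $W$-invariants in the magnitude cohomology \cite{HW,Hepworth} of the tope graph of the reflection arrangement. Following \cite{KL}, Koizumi \cite{Koizumi} computed the magnitude homology of tope graphs, using the grading by crossing vectors. Liu \cite{Liu} observed that a crossing vector and a terminal chamber single out a summand of rank at most one, which is governed by the flag of level sets of the vector. He constructed cycles on the Boolean cube of chambers incident to a complete flag, and used them to determine the mod $2$ magnitude cohomology ring.

In this paper we carry these ideas over to closed galleries and use them to solve Benson's problem for all finite Coxeter groups. Let $V$ be the reflection representation, with reflecting hyperplanes $\ker\varphi_e$ for $e\in E$. The role of a crossing vector is taken by a \emph{type} $\tau=(h,\nu)$, where $-h\in W$ and $\nu$ is a vector of nonnegative rational numbers indexed by $E$. The level sets of $\nu$ define a product of arrangement complements
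\[
M_\tau=\prod_{\lambda\in\nu(E)}\{v\in V(h,\lambda)\mid \varphi_e(v)=0\text{ if }\nu_e>\lambda,\ \varphi_e(v)\neq0\text{ if }\nu_e=\lambda\},
\]
where $V(h,\lambda)$ is the $e^{2\pi i\lambda}$-eigenspace of $h$, taken to be real for $\lambda=0$ and complex otherwise. The stabilizer $W_\tau$ acts freely on $M_\tau$. We prove (\Cref{decomposition}) that
\[
\HH^p(N)\cong\bigoplus_{\tau\bmod W}H^{p-\kappa(\tau)}(M_\tau/W_\tau;\kk_\tau)
\]
for an explicit shift $\kappa(\tau)$ and an explicit sign local system $\kk_\tau$. A similar formula holds for Hochschild homology. We then determine the multiplicative structure.
\begin{itemize}
\item The cup product is given by pulling back and pushing forward along linear sections of these complements (\Cref{product-formula}).
\item Over a field, the kernel of $\HH^*(N)\to\E$ is the set of nilpotent elements. The image is the whole graded centre of $\E$, and it has an explicit basis (\Cref{image}).
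\item Over a field, $\E$ is a finite module over this image, and $\HH^*(N)$ is a finitely generated algebra of Krull dimension $\dim V$ (\Cref{fg}).
\end{itemize}
The product formula is geometric, in the spirit of the formula of Siegel and Witherspoon for group algebras \cite{SW}. We do not give a presentation of $\HH^*(N)$ by generators and relations.

Here is the idea of the proof. The Hochschild complex is the associated graded complex of a space of closed galleries filtered by length. We view a gallery as a twisted loop in $V$ and let it evolve by the heat equation. The number of crossings never increases, and for large times it is controlled by the lowest Fourier frequency $\nu_e$ of each root along the loop. So the length filtration can be replaced by a filtration whose strata are open sets in linear subspaces. To compute the map to $\E$, we evaluate the Thom classes of these strata on Liu's cubes.

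Several ingredients have appeared elsewhere. Our strata are a variant of the root valuation strata of Goresky, Kottwitz and MacPherson \cite{GKM}. For Hochschild homology in rank one, the description by Thom spaces is a case of the theorem of Hesselholt and Madsen on truncated polynomial algebras \cite{HM}. Parabolic flows on spaces of positive braids were studied in \cite{GVV}, and He and Nie \cite{HN} used a flow towards eigenspaces to shorten elements of $W$. Koizumi \cite{Koizumi2} relates magnitude to motivic zeta functions of matroids.

\Cref{prelim} collects background material. In \Cref{galleries} we compare galleries with loops, and in \Cref{types} we deduce the additive decomposition. \Cref{boolean} contains the computations on cubes, which are applied to finite generation in \Cref{finite}. The product formula and some examples occupy \Cref{product}.

\subsection*{Glossary} The following letters keep a fixed meaning.
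\begin{itemize}
\item $W$: a finite Coxeter group of rank $r\geq1$, acting on a Euclidean space $V$ of dimension $r$.
\item $-W$: the set $\{-g\mid g\in W\}\subseteq O(V)$.
\item $E$: the index set of the reflecting hyperplanes $\ker\varphi_e$, with $m=|E|$.
\item $\T$: the set of chambers, whose elements are written $A,B,C$.
\item $\alpha,\beta$: vectors in $\NN^E$, where $0\in\NN$.
\item $\one_F$: the characteristic vector of $F\subseteq E$.
\item $q$: the integer $2|W|$, so that $h^q=1$ for $h\in W\cup-W$.
\item $\lambda$: a frequency, that is, an element of $\frac1q\NN$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Chambers and Hochschild cohomology}
Let $C_*$ be the fundamental chamber and put $\delta(uC_*,vC_*)=u^{-1}v$ for $u,v\in W$. Then $d(A,B)=\ell(\delta(A,B))$ counts the hyperplanes separating $A$ from $B$, and $d(A,-B)=m-d(A,B)$.

We identify $\E$ with $\HH^*(N,\kk)$ under the cup product. The augmentation $N\to\kk$ induces a ring homomorphism
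\[
\chi:\HH^*(N)\to\E.
\]
Over a field, its image lies in the \emph{graded centre} of $\E$ \cite[Theorem 1.1]{SS}. This is the span of the homogeneous elements $z$ such that $zy=(-1)^{\deg z\deg y}yz$ for all homogeneous $y$.

\subsection{Magnitude cohomology}
The \emph{crossing vector} $\alpha\in\NN^E$ of a sequence $(C_0,\ldots,C_p)$ of chambers records how many consecutive pairs each hyperplane separates. The length of the sequence is $|\alpha|=\sum_e\alpha_e$. The magnitude chain complex is free on all sequences. Its differential is the alternating sum of those deletions of an entry that preserve the length. The crossing vector and both endpoints are preserved by the differential. The cohomology $\MH^*$ of this complex with coefficients in $\kk$ is a ring under
\[
(f\smile f')(C_0,\ldots,C_{p+p'})=f(C_0,\ldots,C_p)f'(C_p,\ldots,C_{p+p'}),
\]
see \cite{Hepworth}. Recording the elements $\delta(C_{i-1},C_i)$ identifies the $W$-invariant cochains with $\Hom(N^{\otimes p},\kk)$, compatibly with differentials and products (compare \cite{AI}). Since $W$ permutes the terminal chambers freely, we obtain an isomorphism of rings
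\begin{equation}\label{invariants}
\E\cong(\MH^*)^W.
\end{equation}

A \emph{flat} is the set $F\subseteq E$ of all hyperplanes containing some subspace. A chamber is \emph{incident} to $F$ if one of its faces spans $\bigcap_{e\in F}\ker\varphi_e$. Following Liu, we call $\alpha$ \emph{admissible} if its level sets $U_j(\alpha)=\{e\mid\alpha_e\geq j\}$ are flats. We call $(\alpha,B)$ \emph{tope-admissible} if moreover $B$ is incident to all of them. Put $\kappa(\alpha)=\sum_{j\geq1}\rk U_j(\alpha)$.

\begin{theorem}[{\cite[Theorem 4.3]{Liu}, based on \cite[Theorem 6.4]{Koizumi}}]\label{rank-one}
The integral magnitude homology with crossing vector $\alpha$ and terminal chamber $B$ is $\ZZ$, placed in degree $\kappa(\alpha)$, if $(\alpha,B)$ is tope-admissible. Otherwise it is zero.
\end{theorem}

Thus $\MH^*$ has a basis of dual classes $u_{\alpha,B}$, each defined up to sign. The source of $u_{\alpha,B}$ is the chamber $\eps_\alpha B$ separated from $B$ by the hyperplanes with $\alpha_e$ odd.

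\subsection{Sign changes of periodic functions}
Let $f\in L^2(\R/q\ZZ)$ be real, and let $\hat f(\lambda)$ be the coefficient of $e^{2\pi i\lambda\theta}$ in its Fourier series. Let $\nu(f)$ be the least $\lambda\geq0$ with $\hat f(\lambda)\neq0$, and put $\nu(0)=\infty$. The heat operator $K_t$ multiplies $\hat f(\pm\lambda)$ by $e^{-\lambda^2t}$.

We call $f$ \emph{tame} if its sign agrees almost everywhere with a step function with values $\pm1$. In this case, let $s(f)$ be the number of jumps of that step function on $\R/q\ZZ$, divided by $q$. If $f\neq0$ and $t>0$, then $K_tf$ is analytic and nonzero, hence tame. The next lemma is classical. Part (i) is the Sturm--Hurwitz theorem, and part (ii) goes back to Sturm and P\'olya \cite{Polya}.

\begin{lemma}\label{sturm}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is tame, then $2\nu(f)\leq s(f)$.
\item If $f$ is a tame step function, then $s(K_tf)\leq s(f)$ for all $t>0$.
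\item If $f_0\neq0$, then there is $t_0>0$ such that $s(K_tf)\leq2\nu(f_0)$ for all $t\geq t_0$ and all $f$ in a neighbourhood of $f_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $f$ changes sign at $\theta_1,\ldots,\theta_{2j}$. The function $\prod_i\sin(\pi(\theta-\theta_i)/q)$ has frequencies at most $j/q$, and its product with $f$ has constant sign. So it is not orthogonal to $f$.

(ii) Replacing a cyclic sequence of real numbers by the averages of neighbouring terms does not increase the number of sign changes. Indeed, inserting the averages creates none, and neither does deleting the old terms. Apply this repeatedly to the values of $f$ on a fine grid. By the central limit theorem, suitable iterates converge pointwise to $K_tf$ as the mesh tends to zero. The number of sign changes cannot increase in the limit.

(iii) Put $\lambda=\nu(f_0)$ and $b=2q\lambda$. A nonzero trigonometric polynomial with frequencies at most $\lambda$ has at most $b$ zeros on $\R/q\ZZ$, counted with multiplicity. By Rolle's theorem and compactness, there is $\eta>0$ such that every function within $C^b$-distance $\eta$ of such a polynomial of norm one has at most $b$ zeros. Write $K_tf=f_1+f_2$, where $f_1$ collects the frequencies at most $\lambda$. For $f$ near $f_0$ and $t\geq1$ we have
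\[
\|f_1\|_{L^2}\geq c\,e^{-\lambda^2t},\qquad\|f_2\|_{C^b}\leq c'e^{-(\lambda+1/q)^2t}
\]
with constants $c,c'>0$. The ratio of the second norm to the first is eventually less than $\eta$.
\end{proof}

\section{Closed galleries and twisted loops}\label{galleries}

\subsection{The Hochschild complex}
For $h\in W\cup-W$, put
\[
\ell_h(C_0,\ldots,C_p)=\sum_{i=1}^pd(C_{i-1},C_i)+d(C_p,hC_0).
\]
By the triangle inequality, deleting an entry does not increase $\ell_h$. So the sequences with $\ell_h\leq n$ form a simplicial set. Let $X^h_n$ be its geometric realization, and define $X^h_{<n}$ in the same way.

We regard a point of $X_n^h$ as a step function $\gamma:[0,1]\to\T$, ignoring the values at the jumps, as in \cite{Drinfeld}. The point $(t_0,\ldots,t_p)$ of the simplex $(C_0,\ldots,C_p)$ takes the values $C_i$ on successive intervals of lengths $t_i$. There are finitely many nondegenerate simplices, so $X^h_n$ is compact, and its topology is therefore that of convergence in measure.

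For $\Gamma=W$ or $\Gamma=-W$, put $X^\Gamma_n=\bigsqcup_{h\in\Gamma}X^h_n$. The group $W$ acts freely on this space, with $w$ carrying $X_n^h$ to $X_n^{whw^{-1}}$.

\begin{proposition}\label{model}
There are isomorphisms
\[
\HH^*(N)\cong\bigoplus_nH^*(X_n^{-W}/W,X_{<n}^{-W}/W;\kk),\qquad
\HH_*(N)\cong\bigoplus_nH_*(X_n^{W}/W,X_{<n}^{W}/W;\kk).
\]
\end{proposition}

\begin{proof}
To $h=-g\in-W$ and a sequence $(C_0,\ldots,C_p)$ we attach
\[
w_i=\delta(C_{i-1},C_i),\qquad w=\delta(gC_0,C_p).
\]
This is a bijection from the $W$-orbits of $p$-simplices onto $W^{p+1}$, and $\ell_h=m+\sum_i\ell(w_i)-\ell(w)$. We view a Hochschild cochain $f$ as the function on simplices whose value is the coefficient of $T_w$ in $f(T_{w_1},\ldots,T_{w_p})$.

Deleting an inner entry $C_i$ replaces $w_i,w_{i+1}$ by their product. It preserves $\ell_h$ exactly when $T_{w_i}T_{w_{i+1}}\neq0$. Deleting $C_0$ removes $w_1$ and replaces $w$ by $w_1^{-1}w$. It preserves $\ell_h$ exactly when $T_{w_1}T_{w_1^{-1}w}=T_w$. Deleting $C_p$ is symmetric. So the Hochschild differential is the coboundary of the relative complexes.

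For homology, take $h\in W$ and send the simplex to $T_{\delta(C_p,hC_0)}\otimes T_{w_1}\otimes\cdots\otimes T_{w_p}$. The same check applies.
\end{proof}

In this model, $\chi$ keeps the simplices with $w=1$. Thus, for a magnitude cycle $\omega$ from $A$ to $gA$,
\begin{equation}\label{chi-model}
\langle\chi(f),\omega\rangle=\langle f,\omega\rangle,
\end{equation}
where on the right $\omega$ is regarded as a relative cycle in the component $h=-g$.

\subsection{Smoothing}
Let $L^h$ be the real Hilbert space of locally square integrable maps $x:\R\to V$ with $x(\theta+1)=hx(\theta)$. Such a map is $q$-periodic and is determined by its restriction to $[0,1]$. Put
\[
\nu_e(x)=\nu(\varphi_e\circ x),\qquad\mu(x)=2\sum_{e\in E}\nu_e(x),\qquad Y_n^h=\{x\in L^h\mid\mu(x)\leq n\}.
\]
The set $Y_n^h$ is open and is preserved by $K_t$. We define $Y^h_{<n}$ and $Y_n^\Gamma$ as before.

If every $\varphi_e\circ x$ is tame, then the chamber containing $x(\theta)$ is a step function $\ch(x)$. It depends continuously on $x$, because convergence in $L^2$ implies convergence in measure. Counting crossings over $q$ consecutive unit intervals gives
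\begin{equation}\label{count}
\ell_h(\ch(x))=\sum_{e\in E}s(\varphi_e\circ x)\geq\mu(x),
\end{equation}
where the inequality is \Cref{sturm}(i).

Choose points $\rho(C)\in C$ equivariantly for $W$. Let $\Psi(\gamma)\in L^h$ be equal to $\rho\circ\gamma$ on $[0,1]$. Then $\ch(\Psi(\gamma))=\gamma$, so $\Psi$ maps $X_n^h$ to $Y_n^h$. Since chambers are convex, any other choice of points, equivariant or not, gives a map that is homotopic to $\Psi$ through filtered maps.

\begin{theorem}\label{smoothing}
For every real $n$, the map $\Psi:X^h_n\to Y^h_n$ induces an isomorphism on integral homology.
\end{theorem}

\begin{proof}
Let $D\subseteq Y_n^h$ be compact. By \Cref{sturm}(iii) and \eqref{count}, there is $t_0$ such that $\ch\circ K_{t_0}$ maps $D$ to $X_n^h$. The inclusion of $D$ is homotopic in $Y_n^h$ to $\Psi\circ\ch\circ K_{t_0}$. To see this, first apply $K_t$ for $0\leq t\leq t_0$, and then move along the segment from $K_{t_0}x$ to $\Psi(\ch(K_{t_0}x))$. The step function $\ch$ is constant on this segment, so the segment lies in $Y_n^h$ by \eqref{count}. Taking for $D$ the support of a cycle proves surjectivity.

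Now let $z$ be a cycle in $X_n^h$ such that $\Psi z$ bounds a chain with support $D$. Then $\ch K_{t_0}\Psi z$ bounds in $X_n^h$. By \Cref{sturm}(ii), the maps $\ch\circ K_t\circ\Psi$ for $0\leq t\leq t_0$ form a homotopy of $X_n^h$ starting at the identity. Hence $z$ bounds.
\end{proof}

\section{Frequency types}\label{types}

\subsection{The strata}
Put $V(h,0)=\ker(h-1)\subseteq V$, and $V(h,\lambda)=\ker(h-e^{2\pi i\lambda})\subseteq V\otimes\CC$ for $\lambda>0$. The Fourier coefficients $x_\lambda$ identify $L^h$ with the Hilbert sum of the spaces $V(h,\lambda)$. For a pair $\tau=(h,\nu)$ with $\nu\in(\frac1q\NN)^E$, put
\begin{align*}
L_{\tau,\lambda}&=\{v\in V(h,\lambda)\mid\varphi_e(v)=0\text{ whenever }\nu_e>\lambda\},\\
M_{\tau,\lambda}&=\{v\in L_{\tau,\lambda}\mid\varphi_e(v)\neq0\text{ whenever }\nu_e=\lambda\},
\end{align*}
and
\[
M_\tau=\prod_{\lambda\in\nu(E)}M_{\tau,\lambda},\qquad R_\tau=\bigoplus_{\lambda\geq0}V(h,\lambda)/L_{\tau,\lambda}.
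\]

\begin{definition}
The pair $\tau$ is a \emph{type} over $h$ if $M_\tau\neq\varnothing$. Its \emph{codimension} is $\kappa(\tau)=\dim_\R R_\tau$, and its \emph{length} is $\mu(\tau)=2\sum_e\nu_e$.
\end{definition}

There are finitely many types of each length. The group $W$ acts on types by conjugating $h$ and permuting $E$. If $\mu(x)$ is finite, then the analytic loop $K_1x$ takes some value inside a chamber. Hence $W$ acts freely on $Y_n^\Gamma$, and the stabilizer $W_\tau$ acts freely on $M_\tau$.

Let $\kk_\tau$ be the local system on $M_\tau/W_\tau$ given by the action of $W_\tau$ on the orientations of $R_\tau$. All summands of $R_\tau$ with $\lambda>0$ are complex, so this action is the determinant on $V(h,0)/L_{\tau,0}$.

\subsection{The decomposition theorem}

\begin{theorem}\label{decomposition}
For every commutative ring $\kk$,
\[
\HH^p(N)\cong\bigoplus_{\tau}H^{p-\kappa(\tau)}(M_\tau/W_\tau;\kk_\tau),
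\]
where $\tau$ runs over the $W$-orbits of types over elements of $-W$. The summand indexed by $\tau$ is represented by cochains that lower the length grading of $N$ by $\mu(\tau)-m$. Similarly,
\[
\HH_p(N)\cong\bigoplus_{\tau}H_{p-\kappa(\tau)}(M_\tau/W_\tau;\kk_\tau),
\]
where $\tau$ runs over the $W$-orbits of types over elements of $W$.
\end{theorem}

\begin{proof}
Both filtrations jump at a discrete set of values. So \Cref{smoothing} and the five lemma show that $\Psi:(X_n^\Gamma,X_{<n}^\Gamma)\to(Y_n^\Gamma,Y_{<n}^\Gamma)$ is a homology isomorphism. It is equivariant and both actions are free. Hence it also induces isomorphisms on the homology and cohomology of the quotient pairs, and we may replace $X$ by $Y$ in \Cref{model}.

For a type $\tau=(h,\nu)$ of length $n$, put
\[
L_\tau=\{x\in L^h\mid\nu_e(x)\geq\nu_e\text{ for all }e\},\qquad
\Sigma_\tau=\{x\in L^h\mid\nu_e(x)=\nu_e\text{ for all }e\}.
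\]
Then $L_\tau$ is the Hilbert sum of the $L_{\tau,\lambda}$, and $L^h/L_\tau=R_\tau$. The set $\Sigma_\tau$ is equivariantly the product of $M_\tau$ and a vector space. It equals $L_\tau\cap Y_n^h$, so it is open in $L_\tau$ and closed in $Y_n^h$. The complement of $Y^h_{<n}$ in $Y^h_n$ is the disjoint union of these finitely many sets.

All of these conditions involve only frequencies at most $n/2$. We may therefore replace $L^h$ by its finite dimensional subspace $L^h_{\leq\Lambda}$ of loops with frequencies at most $\Lambda$, for any $\Lambda\geq n/2$. There each $\Sigma_\tau$ is a closed submanifold of $Y_n^h$ with normal bundle $\Sigma_\tau\times R_\tau$. Excision and the Thom isomorphism finish the proof.
\end{proof}

\begin{example}
The types over $h=-1$ are given by $\nu=\beta+\frac12\one_E$ with $\beta$ admissible, and they have codimension $2\kappa(\beta)$. Up to a vector space factor, $M_\tau$ is the complexified complement of the arrangement realizing the initial oriented matroid of $\beta$ in \cite[Section 3]{Liu}. For $\beta=0$, Deligne's theorem \cite{Deligne} identifies the summand with the cohomology of the Artin group of $W$.
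\end{example}

\begin{example}
Over each $h=-g$ there is exactly one type of codimension zero. The components of its space $M_\tau$ correspond to the regions into which the hyperplanes cut $\ker(g+1)$. So the centre of $N$ has a basis indexed by the $W$-orbits of pairs consisting of an element $g$ and such a region. For a permutation $g$, these regions are those of an arrangement of type $B$ with one coordinate for each even cycle. Hence for $\mathfrak S_n$ the basis is indexed by partitions of $n$ together with an ordering of their multiset of even parts. The ranks for $n=2,\ldots,8$ are $2,3,5,7,12,16,26$; compare \cite{Brichard}.
\end{example}

\section{Boolean embeddings}\label{boolean}

\subsection{Cubes}
We use the cubes of \cite[Sections 3.4 and 5.2]{Liu}. Let $\varnothing=F_0\subsetneq\cdots\subsetneq F_r=E$ be a complete flag of flats, with blocks $S_i=F_i\setminus F_{i-1}$. Choose an orthonormal basis $v_1,\ldots,v_r$ of $V$ such that $v_1,\ldots,v_i$ span the same space as the roots in $F_i$. For $\sigma\in\{\pm1\}^r$ and small $\eta>0$, let $C_\sigma$ be the chamber containing
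\begin{equation}\label{cube-points}
\rho_\sigma=\sum_{i=1}^r\sigma_i\eta^{r-i}v_i.
\end{equation}
These chambers form the \emph{cube} $\Q$ of the flag. It consists of all chambers incident to every $F_i$. The flip $\eps_i$ of the $i$-th coordinate crosses exactly the hyperplanes in $S_i$.

We say that $\alpha$ is \emph{adapted} to the flag if
\[
\alpha=\sum_{i=1}^ra_i\one_{S_i},\qquad a_1\geq\cdots\geq a_r\geq0.
\]
In this case $\alpha$ is admissible and $\kappa(\alpha)=\sum_ia_i$. Every chain of faces of a chamber extends to a maximal one. So for every tope-admissible pair $(\alpha,B)$ there is a flag to which $\alpha$ is adapted and whose cube contains $B$.

Restriction to sequences in $\Q$ is a ring homomorphism $\MH^*\to\MH^*(\Q)$. For a two-point space, the nondegenerate sequences are the alternating ones, and the differential vanishes on them. Let $y_i$ be the class of the cochain that is $1$ on the pairs $(C,\eps_iC)$ and $0$ elsewhere. By the K\"unneth theorem, $\MH^*(\Q)$ is free over the ring $\kk^\Q$ on the monomials $y^a=y_1^{a_1}\cdots y_r^{a_r}$, and
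\begin{equation}\label{cube-ring}
y_iy_j=-y_jy_i\quad(i\neq j),\qquad y_i\xi=(\xi\circ\eps_i)y_i\quad(\xi\in\kk^\Q).
\end{equation}
The flips act on this ring and fix every $y_j$.

\subsection{Integral generators}
We identify the simplex $\Delta^a$ with the set of lists $0\leq\theta_1\leq\cdots\leq\theta_a\leq1$. After fixing a terminal sign, such a list determines a function $\sigma:[0,1]\to\{\pm1\}$ that flips at each $\theta_j$. For $B\in\Q$ and an adapted $\alpha$, we use the coordinates of $B$ as terminal signs. The product $\Delta^{a_1}\times\cdots\times\Delta^{a_r}$ then parametrizes step functions with values in $\Q$. They have crossing vector $\alpha$ in the interior and smaller length on the boundary. This family defines a magnitude cycle $\omega_{\alpha,B}$, which is a signed sum of shuffles. It generates the corresponding summand of the homology of $\Q$.

Let $\Pol_a$ be the space of polynomials in $\theta$ of degree less than $a$. Let $\Trig_a$ be the space of homogeneous polynomials of degree $a-1$ in $\cos\pi\theta$ and $\sin\pi\theta$. Both have dimension $a$, and a nonzero member has at most $a-1$ zeros in $(0,1)$. Moreover, any set of at most $a-1$ points of $(0,1)$ is the set of sign changes of some member. The following is a standard fact about such Chebyshev systems.

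\begin{lemma}\label{moments}
Let $P$ be $\Pol_a$ or $\Trig_a$. A nowhere vanishing step function on $[0,1]$ that is orthogonal to $P$ changes sign at least $a$ times. The moment map $\sigma\mapsto(f\mapsto\int_0^1\sigma f)$ has degree $\pm1$ as a map $(\Delta^a,\partial\Delta^a)\to(P^*,P^*\setminus0)$.
\end{lemma}

\begin{proof}
We may assume that $a\geq1$. A step function with fewer than $a$ sign changes pairs nontrivially with a member of $P$ that has the same sign changes. This proves the first claim and shows that the boundary avoids $0$.

By the Hobby--Rice theorem \cite{HR}, some function with values $\pm1$ and at most $a$ jumps is orthogonal to $P$. So the moment map has a zero. Suppose that $\sigma$ and $\sigma'$ are zeros, and that the first jump of $\sigma$ is not later than that of $\sigma'$. The difference $\sigma-\sigma'$ vanishes before that jump, and it has the sign of $\sigma$ wherever it is nonzero. Pairing it with a member of $P$ that changes sign at the other $a-1$ jumps of $\sigma$ gives $\sigma=\sigma'$. At the unique zero, the Jacobian in a basis $(f_j)$ of $P$ is $\pm2^a\det(f_j(\theta_i))$, which is nonzero.
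\end{proof}

For $\alpha=\one_E$, the next statement is \cite[Corollary 5.5]{Liu}.

\begin{proposition}\label{generator}
The cycle $\omega_{\alpha,B}$ generates the group $\ZZ$ in \Cref{rank-one}.
\end{proposition}

\begin{proof}
Choose points $\rho(C)\in C$ that agree with \eqref{cube-points} on $\Q$. For a step function $\gamma:[0,1]\to\T$, let $\Phi(\gamma)\in\bigoplus_i\Pol_{a_i}^*$ be the list of moments of the functions $\langle\rho\circ\gamma,v_i\rangle$. Suppose that $\Phi(\gamma)=0$ and $e\in S_i$. The form $\varphi_e$ is a combination of the coordinates with index $j\leq i$, and for these $a_j\geq a_i$. So $\varphi_e\circ\rho\circ\gamma$ is orthogonal to $\Pol_{a_i}$, and it changes sign at least $\alpha_e$ times.

Thus $\Phi$ has no zero on step functions of length less than $|\alpha|$. Pulling back an orientation class of the target modulo the complement of $0$ gives an integral magnitude cohomology class. On $\omega_{\alpha,B}$, the map $\Phi$ is a product of moment maps up to positive scalars. By \Cref{moments}, the class takes the value $\pm1$ on this cycle.
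\end{proof}

\begin{corollary}\label{nested}
If $\alpha$ and $\beta$ are adapted to the same flag and $B$ lies in its cube, then $u_{\alpha,\eps_\beta B}\smile u_{\beta,B}=\pm u_{\alpha+\beta,B}$.
\end{corollary}

\begin{proof}
The product is a multiple of $u_{\alpha+\beta,B}$. By \Cref{generator}, the class $u_{\alpha,C}$ restricts to $\pm y^a\one_{\{C\}}$ for $C\in\Q$, and likewise for $\beta$ and $\alpha+\beta$. Now apply \eqref{cube-ring}.
\end{proof}

\subsection{Thom classes on cubes}
For an admissible $\alpha$, let $g_\alpha\in O(V)$ be the product, over $j\geq1$, of the orthogonal involutions whose $(-1)$-eigenspaces are spanned by the roots in $U_j(\alpha)$. If $\alpha$ is adapted to a flag, then $g_\alpha v_i=(-1)^{a_i}v_i$, so $g_\alpha$ acts on the cube as $\eps_\alpha$.

\begin{definition}
An admissible vector $\alpha$ is \emph{inner} if $g_\alpha\in W$. In this case we put
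\[
\tau(\alpha)=\bigl(-g_\alpha,\tfrac12(\alpha+\one_E)\bigr).
\]
\end{definition}

Let $\alpha$ be inner and adapted to a flag, and let $h=-g_\alpha$. The loop $\sum_i\eta^{r-i}\sin((a_i+1)\pi\theta)v_i$ shows that $\tau(\alpha)$ is a type. All its frequencies are positive, so $M_{\tau(\alpha)}$ is a complex arrangement complement and is connected.

For $x\in L^h$, the frequencies of $\langle x,v_i\rangle$ are congruent to $(a_i+1)/2$ modulo $1$. Since the roots are triangular in the basis $(v_i)$, the loop $x$ lies in $L_{\tau(\alpha)}$ if and only if no $\langle x,v_i\rangle$ has a frequency below $(a_i+1)/2$. Taking moments on $[0,1]$ therefore gives
\begin{equation}\label{normal}
R_{\tau(\alpha)}\cong\bigoplus_{i=1}^r\Trig_{a_i}^*,\qquad\kappa(\tau(\alpha))=\kappa(\alpha).
\end{equation}

Fix an orientation of each $R_{\tau(\alpha)}$. When $g_\alpha=1$, we take the complex orientation. For $f\in\HH^*(N)$, let $f_\alpha\in\kk=H^0(M_{\tau(\alpha)};\kk)$ be the pullback of the corresponding component of $f$ in \Cref{decomposition}. Let $\vartheta_\alpha\in\MH^{\kappa(\alpha)}$ be the class with crossing vector $\alpha$ obtained by evaluating the Thom class of $\Sigma_{\tau(\alpha)}$, through $\Psi$, on the cycles $\omega_{\alpha,B}$. For $w\in W$ we have $w\vartheta_\alpha=\pm\vartheta_{w\alpha}$, where the sign compares the orientations.

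\begin{proposition}\label{evaluation}
Let $\alpha$ be inner.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\vartheta_\alpha=\sum_B\pm u_{\alpha,B}$, summed over all $B$ with $(\alpha,B)$ tope-admissible.
\item If $\alpha$ is adapted to a flag with cube $\Q$, then $\eps_i$ multiplies $\vartheta_\alpha|_\Q$ by $(-1)^{a_i}$.
\item For $f\in\HH^*(N)$, the component of $\chi(f)$ with crossing vector $\alpha$ is $f_\alpha\vartheta_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Thom class is pulled back from the orientation class by the projection $L^h\to R_{\tau(\alpha)}$. We may compute $\Psi$ with the points \eqref{cube-points}. By \eqref{normal}, the projection of $\Psi\omega_{\alpha,B}$ is then a product of moment maps up to positive scalars, so (i) follows from \Cref{moments}. The flip $\eps_i$ corresponds to negating the summand $\Trig_{a_i}^*$, which has dimension $a_i$. This gives (ii).

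Let $x$ be a loop in the family $\Psi\omega_{\alpha,B}$. For $e\in S_i$, the function $\varphi_e\circ x$ changes sign at most $a_i+1$ times per unit interval. Hence $\nu_e(x)\leq(\alpha_e+1)/2$ by \Cref{sturm}(i). So $\Sigma_{\tau(\alpha)}$ is the only stratum of length $|\alpha|+m$ that the family meets. In degree $\kappa(\alpha)$, that stratum contributes only the multiples of its Thom class. Now (iii) follows from \eqref{chi-model} and \Cref{generator}.
\end{proof}

\section{Finite generation}\label{finite}

In this section $\kk$ is a field.

\subsection{Twisted centres}
For $g\in W$, consider the classes $z\in\MH^*$ of a single degree which are sums of classes running from a chamber $A$ to $gA$, and which satisfy
\begin{equation}\label{twisted}
z\smile g(y)=(-1)^{\deg z\deg y}\,y\smile z\qquad\text{for all homogeneous }y\in\MH^*.
\end{equation}
Let $\Z_g$ be their span. Under \eqref{invariants}, the graded centre of $\E$ is contained in $\bigoplus_g\Z_g$. Indeed, let $z$ be graded central and let $y$ run from $A$ to $A'$. Commute $z$ with $\sum_{w\in W}w(y)$ and compare the components from $A$ to $gA'$. The result is \eqref{twisted} for the $g$-component of $z$.

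\begin{lemma}\label{centre}
The space $\Z_g$ is contained in the span of the classes $\vartheta_\alpha$ with $g_\alpha=g$.
\end{lemma}

\begin{proof}
Let $z\in\Z_g$ be homogeneous, and suppose that $u_{\alpha,B}$ occurs in $z$. Choose a flag to which $\alpha$ is adapted and whose cube contains $B$. Let $F$ be one of its flats, and put $\beta=2j\one_F$. By \Cref{nested}, the product $z\smile u_{\beta,B}$ has a nonzero component with crossing vector $\alpha+\beta$. By \eqref{twisted}, it follows that
\[
\alpha+\beta=g^{-1}\beta+\alpha'
\]
for one of the finitely many crossing vectors $\alpha'$ occurring in $z$. For large $j$ this forces $gF=F$. Thus $g$ preserves the flag, and $gv_i=\pm v_i$ for every $i$. Since $g$ sends $\eps_\alpha B$ to $B$, we conclude that $g=g_\alpha$.

Let $z_\alpha$ be the component of $z$ with crossing vector $\alpha$. By \Cref{evaluation}(i), we can divide the coefficient of $u_{\alpha,C}$ in $z_\alpha$ by its coefficient in $\vartheta_\alpha$. We must show that this ratio does not depend on $C$.

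Take any flag to which $\alpha$ is adapted. It is preserved by $g=g_\alpha$. On its cube, write $z_\alpha|_\Q=\xi y^a$. By \Cref{generator}, the element $y_1\cdots y_i$ is the restriction of a class with crossing vector $\one_{F_i}$. We apply \eqref{twisted} to that class and restrict to $\Q$. By \eqref{cube-ring}, this gives
\[
\xi\circ\eps_1\cdots\eps_i=(-1)^{a_1+\cdots+a_i}\xi\qquad(1\leq i\leq r).
\]
Hence $\xi\circ\eps_i=(-1)^{a_i}\xi$. By \Cref{evaluation}(ii), the ratio is constant on $\Q$.

Finally, the chambers $C$ with $(\alpha,C)$ tope-admissible are the topes of the initial oriented matroid of $\alpha$ \cite[Section 4.1]{Liu}, whose tope graph is connected. Two adjacent topes $C,C'$ differ on a set $F\setminus U_j(\alpha)$, where $F\subseteq U_{j-1}(\alpha)$ is a flat that covers $U_j(\alpha)$ and is incident to $C$. Extend $F$ and the level sets to a complete flag incident to $C$. Then $F\setminus U_j(\alpha)$ is a block, so $C$ and $C'$ lie in a common cube. The ratio is therefore constant.
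\end{proof}

\subsection{The ring modulo nilpotents}

\begin{theorem}\label{image}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $f\in\HH^*(N)$, we have $\chi(f)=\sum_{\alpha\text{ inner}}f_\alpha\vartheta_\alpha$.
\item The image of $\chi$ is the graded centre of $\E$. It has one basis element, of degree $\kappa(\alpha)$, for each $W$-orbit of inner vectors $\alpha$ such that every element of the stabilizer of $\alpha$ acts on $\ker(g_\alpha+1)$ with determinant equal to $1$ in $\kk$.
\item The kernel of $\chi$ is the set of nilpotent elements, and $(\ker\chi)^{m+1}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Theta$ be the span of all $\vartheta_\alpha$. The image of $\chi$ lies in the graded centre, which lies in $\Theta^W$ by \Cref{centre}. So (i) follows from \Cref{evaluation}(iii).

The group $H^0(M_\tau/W_\tau;\kk_\tau)$ consists of the invariants of $W_\tau$ in $H^0(M_\tau;\kk)$, twisted by the orientation character. Hence every element of $\Theta^W$ is of the form $\sum f_\alpha\vartheta_\alpha$, and the three spaces coincide. For $\tau=\tau(\alpha)$, the orientation character is the determinant on $V(h,0)=\ker(g_\alpha+1)$. This proves (ii).

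A class in $\ker\chi$ comes from $\HH^*(N,J)$, where $J$ is the augmentation ideal, and $J^{m+1}=0$. Conversely, suppose that $\chi(f)\neq0$, and let $\alpha$ be lexicographically largest with $f_\alpha\neq0$. The component of $\chi(f)^j$ with crossing vector $j\alpha$ is $f_\alpha^j\vartheta_\alpha^j$. It is nonzero by \Cref{evaluation}(i) and \Cref{nested}.
\end{proof}

\subsection{Benson's question}

\begin{theorem}\label{fg}
The ring $\E$ is a finite module over the image of $\HH^*(N)$. The algebra $\HH^*(N)$ is finitely generated of Krull dimension $r$, and $\Ext_N^*(M,M')$ is a finite module over it for all finite dimensional $N$-modules $M$ and $M'$.
\end{theorem}

\begin{proof}
We have $g_\alpha=1$ exactly when all entries of $\alpha$ are even. By our choice of orientations, $W$ permutes the corresponding classes $\vartheta_\alpha$ without signs. Their orbit sums are graded central by \Cref{image}, so they lie in $\Z_1$. The space $\Z_1$ is closed under taking components with a given crossing vector. Together with \Cref{centre}, this shows that $\Z_1$ is exactly the span of these $\vartheta_\alpha$. It is concentrated in even degrees, so it is a central subalgebra of $\MH^*$. Moreover, $\Z_1^W$ lies in the image of $\chi$.

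Let $\mathcal C\subseteq\Z_1$ be the subalgebra generated by the finitely many classes $\vartheta_{2\one_F}$, where $F$ is a flat. If a nonempty flat $F$ occurs at least twice among $U_1(\alpha),U_2(\alpha),\ldots$, then \Cref{nested} gives
\[
u_{\alpha,B}=\pm\vartheta_{2\one_F}\smile u_{\alpha-2\one_F,B}.
\]
Only finitely many $\alpha$ have no such repetition, so $\MH^*$ is a finite $\mathcal C$-module. By Noether's theorem, $\mathcal C^W$ is finitely generated and $\mathcal C$ is finite over it. Hence the submodule $\E=(\MH^*)^W$ is finite over $\mathcal C^W$. This proves the first claim.

Lift homogeneous generators of $\mathcal C^W$ to $\HH^*(N)$. The lifts generate a commutative Noetherian subalgebra over which $\HH^*(N,\kk)$ is finite. Every finite dimensional bimodule has all composition factors equal to $\kk$. By the long exact sequences, its Hochschild cohomology is finite over the same subalgebra. We apply this to $N$ and to $\Hom_\kk(M,M')$.

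For a fixed chamber $B$, the tope-admissible vectors correspond bijectively to $\NN^r$ through their values on the walls of $B$, and $\kappa$ is the sum of these values. So $\E$ has Poincar\'e series $(1-t)^{-r}$. As $\ker\chi$ is nilpotent, the Krull dimension is $r$.
\end{proof}

Since $N$ is self-injective, the theory of support varieties in \cite{EHSST} now applies to it.

\section{The product formula}\label{product}

We return to an arbitrary commutative ring $\kk$.

\subsection{Cutting a gallery}
Let $h_1=-g_1$ and $h_2=-g_2$ lie in $-W$, and put $h=-g_2g_1$. For a function $x$ on $[0,1]$, let
\[
\cut(x)=\bigl(x(\theta/2),\,x((1+\theta)/2)\bigr),\qquad0\leq\theta\leq1.
\]
This defines a linear isomorphism $L^h\to L^{h_1}\oplus L^{h_2}$. If $\gamma$ is a step function and $\cut(\gamma)=(\gamma_1,\gamma_2)$, then
\begin{equation}\label{cut-length}
\ell_{h_1}(\gamma_1)+\ell_{h_2}(\gamma_2)\leq\ell_h(\gamma)+m.
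\end{equation}
To see this, cut a sequence $(C_0,\ldots,C_{p+p'})$ at $C_p$, and put $u=\delta(g_1C_0,C_p)$ and $v=\delta(g_2C_p,C_{p+p'})$. Then $uv=\delta(g_2g_1C_0,C_{p+p'})$, and \eqref{cut-length} becomes $\ell(uv)\leq\ell(u)+\ell(v)$. Equality holds exactly when $T_uT_v\neq0$.

The map $\cut$ is cellular, and it induces the Alexander--Whitney diagonal on cellular chains. Therefore, in the model of \Cref{model}, the cup product of $f_1$ and $f_2$ is $\cut^*(f_1\times f_2)$, summed over the factorizations of $-h$. On the quotients by $W$, this sum is the transfer of a finite covering.

\subsection{Leading terms}
Let $\tau_1$ and $\tau_2$ be types over $h_1$ and $h_2$, and put
\[
n=\mu(\tau_1)+\mu(\tau_2)-m,\qquad W_{12}=W_{\tau_1}\cap W_{\tau_2}.
\]
Trigonometric polynomials are dense in $L^h$. So we can fix $\Lambda\geq n/2$ such that $\cut$ induces a surjection $L^h_{\leq\Lambda}\to R_{\tau_1}\oplus R_{\tau_2}$. From now on, all subsets of $L^h$ are intersected with $L^h_{\leq\Lambda}$.

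Let $P$ be the kernel of this surjection. For $\lambda\leq\Lambda$, let $P_\lambda\subseteq V(h,\lambda)$ be the real subspace formed by the coefficients $x_\lambda$ of those $x\in P$ that have no frequency above $\lambda$. Put
\[
L_{12}=\bigoplus_{\lambda\leq\Lambda}P_\lambda,\qquad\Sigma_{12}=L_{12}\cap Y_n^h.
\]
Define a linear automorphism $\psi$ of $L^h_{\leq\Lambda}$ as follows. It sends $v\in P_\lambda$ to the shortest $x\in P$ as above with $x_\lambda=v$, and it fixes the orthogonal complement of $L_{12}$. Then $\psi$ commutes with $W_{12}$, carries $L_{12}$ onto $P$, and changes a term of a given frequency only by terms of lower frequency. In particular, $\cut\circ\psi$ induces an isomorphism
\begin{equation}\label{normal-product}
L^h_{\leq\Lambda}/L_{12}\cong R_{\tau_1}\oplus R_{\tau_2}.
\end{equation}

\begin{lemma}\label{large-time}
Let $x_0\in L^h_{\leq\Lambda}$ satisfy $\mu(x_0)\leq n'$. There is $t_0$ such that the following holds for all $t\geq t_0$ and all $x$ near $x_0$. If $y$ lies on the segment from $K_tx$ to $\psi K_tx$ and $\cut(y)=(y',y'')$, then
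\[
\ell_h(\ch(y))\leq n',\qquad\mu(y')+\mu(y'')\leq n'+m.
\]
\end{lemma}

\begin{proof}
The block of $K_t^{-1}\psi K_t$ from frequency $\lambda$ to frequency $\lambda'<\lambda$ carries the factor $e^{-(\lambda^2-\lambda'^2)t}$. So this operator tends to the identity, and $y=K_t\tilde x$ for some $\tilde x$ close to $x_0$. The first inequality follows from \Cref{sturm}(iii). The second follows from \eqref{cut-length} and \eqref{count}.
\end{proof}

\begin{lemma}\label{correspondence}
The subspace $L_{12}$ does not meet $Y^h_{<n}$. If $\Sigma_{12}\neq\varnothing$, then there is a type $\tau=\tau_1*\tau_2$ of length $n$ such that $\Sigma_{12}$ is a closed submanifold of $\Sigma_\tau$, of codimension $\kappa(\tau_1)+\kappa(\tau_2)-\kappa(\tau)$. For $x\in\Sigma_{12}$ and large $t$, locally uniformly in $x$, we have $\cut(\psi K_tx)\in\Sigma_{\tau_1}\times\Sigma_{\tau_2}$.
\end{lemma}

\begin{proof}
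If $x\in L_{12}$, then $\cut(\psi K_tx)$ lies in $L_{\tau_1}\times L_{\tau_2}$ for all $t$. On this subspace, the sum of the two values of $\mu$ is at least $n+m$, with equality only on $\Sigma_{\tau_1}\times\Sigma_{\tau_2}$. So the first and last claims follow from \Cref{large-time}.

Let $\nu_e$ be the minimum of $\nu_e(x)$ over $x\in L_{12}$. A generic $x$ attains all these minima, so $2\sum_e\nu_e\geq n$. If $\Sigma_{12}$ is nonempty, then equality holds. In that case $\tau=(h,\nu)$ is a type with $L_{12}\subseteq L_\tau$ and $\Sigma_{12}=L_{12}\cap\Sigma_\tau$.
\end{proof}

Using a partition of unity, we choose $t$ to be a sufficiently large invariant smooth function of $x$. We obtain a diagram
\[
\Sigma_{\tau_1}/W_{\tau_1}\times\Sigma_{\tau_2}/W_{\tau_2}\xleftarrow{\ \phi\ }\Sigma_{12}/W_{12}\xrightarrow{\ \iota\ }\Sigma_\tau/W_\tau,\qquad\phi(x)=\cut(\psi K_{t(x)}x).
\]
The homotopy class of $\phi$ does not depend on the function $t$. The map $\iota$ is a closed embedding followed by a finite covering, so it has a Gysin map $\iota_!$. Its local coefficients are matched by \eqref{normal-product}. We normalize the signs of $\iota_!$ and of the cross product so that both commute with the Thom isomorphisms.

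\subsection{The product formula}
Recall that $\Sigma_\tau/W_\tau$ is homotopy equivalent to $M_\tau/W_\tau$.

\begin{theorem}\label{product-formula}
Let $f_1,f_2\in\HH^*(N)$ belong to the summands of \Cref{decomposition} indexed by orbits of types $\mathcal O_1$ and $\mathcal O_2$. Then
\[
f_1\smile f_2=\sum_{(\tau_1,\tau_2)}\iota_!\,\phi^*(f_1\times f_2).
\]
The sum runs over the $W$-orbits of pairs in $\mathcal O_1\times\mathcal O_2$ with $\Sigma_{12}\neq\varnothing$. The term of $(\tau_1,\tau_2)$ lies in the summand indexed by $\tau_1*\tau_2$.
\end{theorem}

\begin{proof}
Let $O\subseteq L^{h_1}\oplus L^{h_2}$ be the open set on which the two values of $\mu$ add up to at most $n+m$. Let $O'$ be the subset on which their sum is smaller. By excision, the cross product is a class of the pairs $(O,O')$, supported on the submanifolds $\Sigma_{\tau_1}\times\Sigma_{\tau_2}$. The cup product is the transfer of its pullback by $(\Psi\times\Psi)\circ\cut$. So it suffices to fix $(\tau_1,\tau_2)$ and to compute the pullback of that part of the class, working $W_{12}$-equivariantly.

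Let $\tau$ be any type of length $n$ over $h$. Let $D$ be an invariant closed tubular neighbourhood of $\Sigma_\tau$ in $Y_n^h$ with $D\setminus\Sigma_\tau\subseteq Y^h_{<n}$. The $\tau$-component of a class is its restriction to $(D,\partial D)$. Choose an invariant smooth function $t$ on $D$ that is large enough for \Cref{large-time}, with $n'=n$ on $D$ and with $n'<n$ on $\partial D$.

As in the proof of \Cref{smoothing}, the inclusion of $(D,\partial D)$ is homotopic to $\Psi\circ\ch\circ K_t$. So we have to pull back the cross product by $(\Psi\times\Psi)\circ\cut\circ\ch\circ K_t$. A straight line homotopy, along which the chambers do not change, joins this map to $\cut\circ K_t$. By \Cref{large-time}, a second one joins it to
\[
G=\cut\circ\psi\circ K_t:(D,\partial D)\to(O,O').
\]
The inverse image of $\Sigma_{\tau_1}\times\Sigma_{\tau_2}$ under $G$ is $L_{12}\cap D$. By \Cref{correspondence}, this is $\Sigma_{12}$ if $\tau=\tau_1*\tau_2$, and it is empty otherwise. In the second case the $\tau$-component vanishes.

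In the first case, the normal derivative of $G$ is the composite of $K_t$ and \eqref{normal-product}. It is therefore an isomorphism, and it is isotopic to \eqref{normal-product}. Moreover, $G$ restricts to $\phi$ on $\Sigma_{12}$. By naturality of the Thom isomorphism, the pullback is the pushforward of $\phi^*(f_1\times f_2)$ from $\Sigma_{12}$ to $(D,\partial D)$. This pushforward factors through $\Sigma_\tau$. Taking the transfer from $W_{12}$ to $W_\tau$ gives the stated term.
\end{proof}

The type $\tau_1*\tau_2$ is found by finite dimensional linear algebra. We do not know a purely combinatorial rule for it.

\subsection{Example: Ranks one and two}
Let $W=\{1,s\}$, so that $N=\kk[T]/(T^2)$. There is one type for each $\nu\in\frac12\NN$. For $\nu=0$, the quotient $M_\tau/W_\tau$ is contractible, and it contributes the central element $T$. For $\nu>0$, it is homotopy equivalent to a circle, and $\kappa(\tau)=2\nu-1$. In characteristic two, the Thom class for $\nu=1$ is the derivation $\partial/\partial T$. Let us multiply it by $T$. The space $P$ consists of the loops with $h=-1$ whose second half has mean zero, so $P_{1/2}$ is a real line in $\CC$. The product is the class dual to the image of this line in $\CC^\times/\{\pm1\}$. This is the nonzero class in that summand, namely $T\,\partial/\partial T$.

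Now let $W$ be dihedral of order $2m$ with $m\geq3$ odd, and let $\kk$ be a field in which $2m\neq0$.

\begin{proposition}
We have
\[
\sum_{p\geq0}\dim\HH^p(N)\,t^p=\frac{1+t^3}{(1-t)(1-t^4)}+\frac{m-1}{2(1-t)}+1.
\]
\end{proposition}

\begin{proof}
Over $h=-1$, the types are $\nu=(a+\frac12)\one_E+b\one_{\{e\}}$ with $a,b\in\NN$, of codimension $4a+2b$. The quotient $M_\tau/W_\tau$ has Poincar\'e polynomial $1+t$ if $b=0$, and $(1+t)^2$ if $b>0$. Summing over $a$ and $b$ gives the first term.

The other rotations in $-W$ form $(m-1)/2$ orbits. Their eigenlines lie in no hyperplane, so $\nu$ is constant. Each orbit has one type in every even codimension, with $M_\tau=\CC^\times$. This gives the second term.

The remaining elements $h=-s$, where $s$ is a reflection, form one orbit. The line $V(h,0)$ lies in no hyperplane. The type $\nu=0$ contributes $1$. For every other type, $s$ acts trivially on $H^*(M_\tau;\kk)$ and reverses the orientation of $R_\tau$, so the summand vanishes.
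\end{proof}

For $W=\mathfrak S_3$, the dimensions in degrees $0,1,2,\ldots$ are therefore $3,2,2,3,4,4,4,5,\ldots$.

\end{document}
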